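\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A dimension-free stable version of Uhlhorn's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a complex Hilbert space of finite dimension $n\ge 3$. Pankov and Vetterlein proved that a transformation of the set of rays of $H$ which preserves orthogonality in one direction is a Wigner symmetry. We show that this is stable uniformly in $n$: if orthogonal rays go to rays whose unit vectors have inner product of modulus at most $\eps$, then every angle changes by at most $C\eps$, where $C$ is an absolute constant. There is no restriction on $\eps$, and no injectivity, continuity or measurability is required. We derive this from the fact that, for $\eps$ below an absolute constant, a map with this property cannot lower the dimension even by one. As an application, the transformation is within $C\eps\log n$ of a Wigner symmetry. Both estimates have the optimal order.
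\end{abstract}

\maketitle

\section{Introduction}
The pure states of a quantum system are the rays, i.e. the $1$-dimensional subspaces, of a complex Hilbert space $H$. They form the projective space $\PP(H)$. By Wigner's theorem \cite{Wigner}, a bijection of $\PP(H)$ which preserves all angles comes from a unitary or anti-unitary operator; such maps are called {\it Wigner symmetries}. For $\dim H\ge3$, Uhlhorn \cite{Uhlhorn} showed that it suffices to preserve orthogonality in both directions. Pankov and Vetterlein \cite{PV} proved that in finite dimension one direction is enough and bijectivity is automatic. \v{S}emrl \cite{Semrl} gave a short proof based on Gleason's theorem. He also extended the result to separable spaces, for maps which send at least one complete orthogonal system of rays to a complete one.

All these statements require exact orthogonality of the images. Stability has been studied under stronger hypotheses. For {\it linear} maps which approximately preserve orthogonality, see \cite{Chm,Turnsek}. For maps of $\PP(H)$ which approximately preserve {\it all} transition probabilities, see \cite{IT,CW,Cuesta}; in particular, Cuesta and Wolf \cite{CW} showed that their distance to Wigner symmetries has no bound independent of the dimension. Approximate isometries of the space of mixed states are considered in \cite{Looi}.

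Here we assume only that an arbitrary transformation sends orthogonal rays to rays which are orthogonal up to $\eps$. We prove that it then preserves every angle up to $C\eps$, with the same constant $C$ in all finite dimensions $n\ge3$ (Theorem \ref{theorem-main}). The case $\eps=0$ is the theorem of Pankov and Vetterlein.

The exact proofs in \cite{PV,Semrl} start from the fact that the image of an orthogonal basis is a basis. For an approximate map this is clear only if $\eps<1/(n-1)$. For fixed $\eps$, the space $\C^n$ contains exponentially many rays which are pairwise orthogonal up to $\eps$, so a single basis gives no information. Our substitute is Theorem \ref{theorem-dim}: for $\eps$ below an absolute constant, no map $\PP(\C^n)\to\PP(\C^{n-1})$ preserves orthogonality up to $\eps$.

The proof of Theorem \ref{theorem-dim} has two parts. First, an extremal argument and the Bunce--Wright extension of Gleason's theorem show that, on all subspaces, the map agrees with a Wigner symmetry up to sets of small Gaussian width. Next, the Frankl--R\"odl theorem gives pointwise information on nets in a bounded number of complementary subspaces, and the Borsuk--Ulam theorem completes the proof.

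As an application, we determine the worst possible distance from our transformations to Wigner symmetries. It has the order $\min\{1,\eps\log n\}$ (Theorem \ref{theorem-log}).

\section{Results}
Inner products are linear in the first argument. If $x,y$ are unit vectors in rays $P,Q$, then $\angle(P,Q)=\arccos|\langle x,y\rangle|$; this is a metric on $\PP(H)$. A map $f$ between complex projective spaces is called {\it $\eps$-orthogonality preserving} if
$$P\perp Q\;\Longrightarrow\;\cos\angle(f(P),f(Q))\le\eps .$$
The letters $c,C$ denote positive absolute constants which may change from line to line, and all constants implied by $O(\cdot)$ are absolute. We write $p_V$ for the orthogonal projection onto a subspace $V$.

\begin{theorem}\label{theorem-main}
There is an absolute constant $C$ with the following property. If $3\le\dim H<\infty$, $\eps\ge0$ and $f$ is an $\eps$-orthogonality preserving transformation of $\PP(H)$, then
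\begin{enumerate}
\item[(1)] $|\angle(f(P),f(Q))-\angle(P,Q)|\le C\eps$ for all rays $P,Q$;
\item[(2)] every ray is within the angle $C\eps$ of a ray from the image of $f$.
\end{enumerate}
\end{theorem}

Orthogonal pairs already show that the order of the bound in (1) cannot be improved. The main work lies in the following statement.

\begin{theorem}\label{theorem-dim}
There is an absolute constant $\eps_0\in(0,1)$ such that an $\eps_0$-orthogonality preserving map $\PP(\C^n)\to\PP(\C^m)$ exists only if $m\ge n$.
\end{theorem}

Theorem \ref{theorem-dim} reduces Theorem \ref{theorem-main} to dimension three as follows.

\begin{lemma}\label{lemma-red}
Let $f$ be as in Theorem \ref{theorem-main} and $\eps\le\eps_0/8$. For every $3$-dimensional subspace $W\subset H$ there is a $3$-dimensional subspace $T$ such that the unit vectors of all rays $f(P)$, $P\subset W$, are at distance $O(\eps)$ from $T$.
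\end{lemma}

\begin{proof}
Let $u_1,u_2,u_3$ be unit vectors in the images of three orthogonal rays of $W$, and let $T$ be their span. Since $\eps\le1/8$, these vectors are independent, and the coefficients of any unit vector of $T$ have the sum of moduli at most $2$.

Suppose that a unit vector $u\in f(P)$, $P\subset W$, is at distance $d>0$ from $T$. Then $n=\dim H\ge4$. Put $v=(u-p_Tu)/d$ and $T'=T+\C v$. If $Q\subset W^\perp$ and $u'\in f(Q)$ is a unit vector, then $\|p_Tu'\|\le2\eps$ and $|\langle v,u'\rangle|\le3\eps/d$. Hence $\|p_{T'}u'\|^2\le13\eps^2/d^2$. If this bound does not exceed $\eps_0/4$, then $Q\mapsto(1-p_{T'})f(Q)$ is an $\eps_0$-orthogonality preserving map $\PP(W^\perp)\to\PP(T'^\perp)$. The dimensions of these subspaces are $n-3$ and $n-4$, so this is impossible. Therefore $d^2\le52\eps^2/\eps_0$.
\end{proof}

\begin{rem}{\rm
The space $\PP(\C^n)$ is a union of $e^{O(n)}$ sets without orthogonal pairs. Sending these sets to almost orthogonal rays, we get an $\eps$-orthogonality preserving map with finite image in $\PP(\C^m)$, where $m=O(n/\eps^2)$. So, Theorem \ref{theorem-main} fails for such larger targets. The same construction shows that Theorem \ref{theorem-dim} implies an exponential lower bound for the chromatic number of the orthogonality graph. This explains the role of the Frankl--R\"odl theorem below. Our proof uses ultraproducts and gives no numerical values of $\eps_0$ and $C$.
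}\end{rem}

\section{Proof of Theorem \ref{theorem-dim}}
We will use the following known results.

\smallskip
(FR) {\it There is $c_0>0$ such that a subset of $\{\pm1\}^{50k}$ without two points at Hamming distance $26k$ has density at most $e^{-c_0k}$.} This is a special case of the Frankl--R\"odl theorem on forbidden distances \cite{FR}; see \cite[Theorem 2]{KL}.

(BW) {\it A bounded map from the projections of a von Neumann algebra without type ${\rm I}_2$ summand to a Banach space, additive on orthogonal pairs, extends to a bounded linear operator} \cite[Theorem A]{BW}.

(JL) {\it For $0<\delta<1$, any $M$ vectors in the unit ball of a complex Hilbert space can be mapped to $\C^r$, $r\le C\delta^{-2}\log(2M)$, so that all inner products change by at most $\delta$} \cite{JL}.
\smallskip

A {\it $k$-cube} is a family of unit vectors
$$x_\sigma=z_0+\sum_{i=1}^N\sigma_iz_i,\qquad\sigma\in\{\pm1\}^N,\quad N=1000k,$$
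where $z_0,\dots,z_N$ are orthogonal, $\|z_0\|^2=1/26$ and $\|z_i\|^2=1/(1040k)$ for $i\ge1$. Two of them are orthogonal precisely when their indices are at Hamming distance $520k$. Let $\mathcal J$ be a partition of $\{1,\dots,N\}$ into blocks of size $20$. A {\it $\mathcal J$-subcube} consists of all indices obtained from one $\sigma$ by reversing the signs on whole blocks. By (FR),
\begin{enumerate}
\item[(*)] a subset of a $\mathcal J$-subcube which gives no orthogonal pair of vectors has density at most $e^{-c_0k}$ in this subcube.
\end{enumerate}

The {\it Gaussian width} of a non-empty subset $K$ of the unit ball of $\C^m$ is
$$w(K)=\E\sup_{u\in K}|\langle u,g\rangle|,$$
where $g$ is a complex Gaussian vector with $\E gg^*=1$. Denote by $\|\cdot\|_1$ and $\|\cdot\|_2$ the unnormalized trace and Hilbert--Schmidt norms. For $m\times m$ matrices $a,b$ we have
\begin{equation}\label{eq-w}
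w((a+b)K)\le w(aK)+w(bK),\quad w(baK)\le\|b\|w(aK),\quad w(aK)\le\|a\|_2 .
\end{equation}
The second inequality holds because a contraction is the mean of two unitaries. By Sudakov's inequality \cite{Vershynin}, $K$ is covered by at most $\exp(Cw(K)^2/\delta^2)$ balls of radius $\delta$ centered in $K$.

Let ${\mathcal A}(K)$ be the set of matrices $\E\,u(g)g^*$, where $u$ is a Borel map from $\C^m$ to the closed absolutely convex hull of $K$ such that $u(\lambda g)=\lambda u(g)$ for $|\lambda|=1$. The analytic argument in the next lemma is borrowed from the theory of $K$-convexity \cite{Pisier}.

\begin{lemma}\label{lemma-width}
The following assertions hold:
\begin{enumerate}
\item[(1)] $\|A\|_2\le1$ for $A\in{\mathcal A}(K)$, and $w(aK)=\sup_{A\in{\mathcal A}(K)}\|aA\|_1$;
\item[(2)] if $|\langle u,v\rangle|\le\eps$ for all $u\in K$ and $v\in L$, then $\|B^*A\|_1\le\theta(\eps)$ for all $A\in{\mathcal A}(K)$ and $B\in{\mathcal A}(L)$. Here $\theta$ is a universal function tending to $0$ as $\eps\to0$.
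\end{enumerate}
\end{lemma}

\begin{proof}
(1). The first claim is Bessel's inequality. We have
$${\rm Re}\tr(aA)=\E\,{\rm Re}\langle au(g),g\rangle\le w(aK).$$
This is almost an equality for a suitable Borel map $u$. Replacing $u(g)$ by the average of $\bar\lambda u(\lambda g)$ over the unit circle makes $u$ equivariant and does not change the expectation. Finally, ${\mathcal A}(K)$ is invariant under right multiplication by unitaries, so the supremum of ${\rm Re}\tr(aA)$ equals that of $\|aA\|_1$.

(2). Let $u,v$ define $A,B$, and let $g'$ be an independent copy of $g$. The Hermite expansions of $u$ and $v$ give
$$\E\big\langle u(g),v(tg+\sqrt{1-t^2}\,g')\big\rangle=\sum_{d\ge0}c_dt^d,\qquad\sum_d|c_d|\le1 .$$
By equivariance, the components of $u,v$ of degree one are $Ag$ and $Bg$. Thus $c_1=\tr(B^*A)$. The series is bounded by $1$ on the unit disc and by $\eps$ on $[0,1)$. Montel's theorem and the identity theorem imply that $|c_1|\le\theta(\eps)$ for a universal function $\theta(\eps)\to0$. Multiplying $A$ by unitaries on the right, we obtain the claim.
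\end{proof}

A sequence of $\eps_j$-orthogonality preserving maps $f_j:\PP(\C^{n_j})\to\PP(\C^{m_j})$ is {\it admissible} if $\eps_j\to0$, $n_j\to\infty$ and $m_j/n_j$ has a finite limit, called its {\it ratio}. We always suppose that $n_j\ge3$. Let $\rho$ be the infimum of all ratios. A diagonal choice shows that it is attained. For a subspace $V\subset\C^{n_j}$, let $K_j(V)$ consist of $0$ and the unit vectors of all rays $f_j(P)$, $P\subset V$. For a projection $p$ onto $V$ we also write $K_j(p)=K_j(V)$.

\begin{lemma}\label{lemma-ratio}
We have $0<\rho\le1$. Suppose that $(f_j)$ is admissible and $p_j,S_j$ are projections of $\C^{n_j},\C^{m_j}$ such that
$$\frac{\rank p_j}{n_j}\to d,\qquad\frac{\rank S_j}{n_j}\to r,\qquad w\big((1-S_j)K_j(p_j)\big)=o(\sqrt{n_j}).$$
Then $r\ge\rho d$.
\end{lemma}

\begin{proof}
The identity maps show that $\rho\le1$. The unit sphere of $\C^m$ is a union of $6^{2m}$ sets of diameter less than $1$. A $\frac12$-orthogonality preserving map cannot send orthogonal rays to rays meeting the same set. If $n>1000k$, then $\C^n$ contains a $k$-cube, and (*) gives $6^{2m}\ge e^{c_0k}$. Hence $\rho>0$.

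Now let $d>0$. Choose $\delta_j\to0$ sufficiently slowly. By Sudakov's inequality, $(1-S_j)K_j(p_j)$ has a $\delta_j$-net of size $M_j$ with $\delta_j^{-2}\log(2M_j)=o(n_j)$. Approximating by this net and applying (JL), we map $(1-S_j)K_j(p_j)$ to a space of dimension $o(n_j)$ and change all inner products by $o(1)$. Keep the components $S_ju$ unchanged. After normalization, this turns the restrictions of $f_j$ to the ranges of $p_j$ into an admissible sequence of ratio $r/d$.
\end{proof}

Fix an admissible sequence of ratio $\rho$ and a free ultrafilter $\omega$. Let $\mathcal M$ be the von Neumann algebra of bounded sequences $(a_j)$, $a_j\in M_{n_j}(\C)$. Let $\mathcal N$ be the tracial ultraproduct of the algebras $M_{m_j}(\C)$. Its elements are the classes $[a_j]$ of bounded sequences, where $[a_j]=0$ if $\lim_\omega\|a_j\|_2^2/n_j=0$. It is a finite von Neumann algebra with the faithful normal trace
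$$\tau([a_j])=\lim_\omega\tr(a_j)/n_j,\qquad\tau(1)=\rho,$$
and its projections are represented by sequences of projections. Until the end of the proof of Lemma \ref{lemma-rigid}, limits and $o(\cdot)$ in the proofs refer to $\omega$.

For a projection $p=(p_j)\in\mathcal M$ put
$$d(p)=\lim_\omega\frac{\rank p_j}{n_j},\qquad\nu_p([a_j])=\lim_\omega\frac{w(a_jK_j(p_j))}{\sqrt{n_j}} .$$
By \eqref{eq-w}, $\nu_p$ is well defined on $\mathcal N$. Its null set is a left ideal, closed in the norm $\tau(a^*a)^{1/2}$ and therefore $\sigma$-weakly closed. So, there is a unique projection $s(p)\in\mathcal N$ such that
$$\nu_p(a)=0\iff a\,s(p)=0 .$$
Clearly, $p\le q$ implies $s(p)\le s(q)$.

\begin{lemma}\label{lemma-jordan}
We have $\tau(s(p))=\rho\,d(p)$, and $s$ extends to a unital Jordan $*$-homomorphism $\Phi:{\mathcal M}\to{\mathcal N}$.
\end{lemma}

\begin{proof}
First we show that $pq=0$ implies $s(p)s(q)=0$. Let projections $S_j$ represent $s(p)$. Choose $B_j\in{\mathcal A}(K_j(q_j))$ with $\|S_jB_j\|_1\ge w(S_jK_j(q_j))-1$. For $t>0$, let $e_j$ be the spectral projection of $B_jB_j^*$ for $[t^2/n_j,\infty)$. Then $e_j=b_jB_j^*$ with $\|b_j\|\le\sqrt{n_j}/t$, and Lemma \ref{lemma-width} gives
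$$w(e_jK_j(p_j))\le\theta(\eps_j)\sqrt{n_j}/t .$$
Thus $[e_j]s(p)=0$, i.e. $\|S_je_j\|_2=o(\sqrt{n_j})$. Consequently,
$$\|S_jB_j\|_1\le\|S_je_j\|_2\|B_j\|_2+\|(1-e_j)B_j\|_1\le o(\sqrt{n_j})+tm_j/\sqrt{n_j}.$$
So, $\nu_q(s(p))\le\rho t$ for every $t>0$, and $s(p)s(q)=0$.

Since $\nu_p(1-s(p))=0$, Lemma \ref{lemma-ratio}, applied to a subsequence, gives $\tau(s(p))\ge\rho\,d(p)$. The same holds for $1-p$, while $\tau(s(p))+\tau(s(1-p))\le\tau(1)=\rho$. Hence $\tau(s(p))=\rho\,d(p)$. If $pq=0$, then $s(p)+s(q)\le s(p+q)$, and comparison of the traces gives equality. Also, $s(1)=1$.

By (BW), $s$ extends to a bounded linear map $\Phi$. It sends orthogonal projections to orthogonal projections. By the spectral theorem, it preserves self-adjoint elements and their squares.
\end{proof}

To return to matrices we use the averaging method of Gowers and Hatami \cite{GH}; see \cite{AT} for a related stability theorem for matrix algebras.

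\begin{lemma}\label{lemma-rigid}
We have $\rho=1$. Every admissible sequence with $m_j=n_j$ has a subsequence for which there are unitary or anti-unitary operators $U_j$ satisfying
$$\sup_V\,w\big((1-p_{U_jV})K_j(V)\big)=o(\sqrt{n_j}),$$
where $V$ runs over all subspaces of $\C^{n_j}$.
\end{lemma}

\begin{proof}
Consider any admissible sequence of ratio $\rho$. For a projection $p$ of $\C^{n_j}$, let $S_j(p)$ minimize $w((1-S)K_j(p))$ among the projections $S$ of rank $\lfloor m_j\rank p/n_j\rfloor$. For every projection $(p_j)\in\mathcal M$, Lemma \ref{lemma-jordan} shows that $s((p_j))$ has a representative with these ranks. Therefore $w((1-S_j(p_j))K_j(p_j))=o(\sqrt{n_j})$. As the sequence $(p_j)$ is arbitrary,
\begin{equation}\label{eq-S}
\sup_p\,w\big((1-S_j(p))K_j(p)\big)=o(\sqrt{n_j}).
\end{equation}
Also, $[S_j(p_j)]\ge s((p_j))$. The traces coincide, so these projections are equal.

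Write each positive contraction as $\sum_{l\ge1}2^{-l}p_l$ with spectral projections $p_l$, and let $\Phi_j$ send it to $\sum_l2^{-l}S_j(p_l)$. Extend $\Phi_j$ to all contractions using the positive and negative parts of their real and imaginary parts. Then $\Phi((a_j))=[\Phi_j(a_j)]$ for every sequence of contractions. Hence $\Phi((a_j))=0$ if $a_j=0$ on a set from $\omega$. By continuity, the same holds if $\lim_\omega\|a_j\|=0$.

By \cite[Theorem 3.3]{Stormer}, there is a projection $z=[z_j]\in\mathcal N$, commuting with the image of $\Phi$, such that $z\Phi$ is multiplicative and $(1-z)\Phi$ is anti-multiplicative. So,
$$\varphi(u)=z\Phi(u)+(1-z)\Phi(u^*)$$
is a homomorphism between the unitary groups. It is induced by Borel maps $\varphi_j:{\rm U}(n_j)\to{\rm U}(m_j)$. Indeed, round $u$ in a Borel way to a point $u'$ of a finite $1/j$-net of ${\rm U}(n_j)$, and take a unitary polar factor of $z_j\Phi_j(u')+(1-z_j)\Phi_j(u'^*)$.

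We now omit the index $j$. We write $a\approx b$ if $\|a-b\|_2=o(\sqrt n)$ uniformly in all parameters. The identities for $\varphi$ hold for arbitrary sequences, so
$$\varphi(uv)\approx\varphi(u)\varphi(v),\quad\varphi(\lambda)\approx\lambda z+\bar\lambda(1-z),\quad\varphi(1-2p)\approx1-2S(p)$$
for unitaries $u,v$, unimodular scalars $\lambda$ and projections $p$.

Let $R$ be the right regular representation on $L^2({\rm U}(n),\C^m)$. Define an isometry $W$ of $\C^m$ to this space by $(W\xi)(v)=\varphi(v)\xi$. Then $R(u)W\approx W\varphi(u)$. The average $\Pi$ of $(\lambda+\bar\lambda)R(\lambda)$ over the unit circle is the projection onto the sum of the two subspaces where $R(\lambda)$ acts as $\lambda$ and as $\bar\lambda$. We have $\Pi W\approx W$. Thus, for $E=WW^*$,
$$\overline E=\int_{{\rm U}(n)}R(u)\Pi E\Pi R(u)^*\,du\approx E .$$
The spectral projection $E'$ of $\overline E$ for $[\frac12,1]$ is a nearest projection to $\overline E$ in the Hilbert--Schmidt norm. Hence $E'\approx E$ and
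$$|\rank E'-m|\le\|E'-E\|_2^2=o(n).$$

The range of $E'$ is $R$-invariant and $E'\le\Pi$. So, it is a sum of two representations with the central characters $\lambda$ and $\bar\lambda$. Their dimensions are divisible by $n$, since the determinant of a representation of ${\rm U}(n)$ is an integer power of $\det$. But $\rank E'/n\to\rho\in(0,1]$. It follows that $\rho=1$ and $\rank E'=n$ on a set from $\omega$. A non-trivial $n$-dimensional representation of ${\rm SU}(n)$ is the standard one or its conjugate. Taking the central character into account, we get a linear or conjugate-linear isometry $Y$ of $\C^n$ onto the range of $E'$ such that $R(u)Y=Yu$.

Since $\rho=1$, all of this applies to any admissible sequence with $m=n$. In this case put $X=W^*Y$. Then $XX^*=W^*E'W\approx1$, so $X\approx U$ for a unitary or anti-unitary polar factor $U$ of $X$. Furthermore,
$$\varphi(u)\approx W^*R(u)W\approx W^*E'R(u)W=XuX^*\approx UuU^{-1}.$$
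In particular, $S(p)\approx UpU^{-1}$. Now \eqref{eq-w} and \eqref{eq-S} give the required estimate along $\omega$, and hence along a subsequence.
\end{proof}

Suppose that Theorem \ref{theorem-dim} is false. Then there are $\eps_j$-orthogonality preserving transformations $f_j$ of $\PP(\C^{n_j})$ with $\eps_j\to0$ whose images lie in hyperplanes. We have $n_j\to\infty$, since $n$ unit vectors with pairwise inner products of modulus less than $1/(n-1)$ are independent. Pass to the subsequence from Lemma \ref{lemma-rigid}, compose $f_j$ with $U_j^{-1}$, and omit $j$ again. We obtain
\begin{equation}\label{eq-small}
\sup_V\,w\big((1-p_V)K(V)\big)=o(\sqrt n).
\end{equation}
In the rest of this section $n$ is sufficiently large and $k=\lfloor10^{-10}n\rfloor$. A unit vector $x$ is {\it good} if $\cos\angle(f(\C x),\C x)\ge1/4$.

\begin{lemma}\label{lemma-cube}
In every $k$-cube, the proportion of vectors which are not good is at most $4e^{-c_0k/2}$.
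\end{lemma}

\begin{proof}
Choose unit vectors $u_\sigma\in f(\C x_\sigma)$. For a partition $\mathcal J$, let $V'$ be the span of the vectors $\sum_{i\in I}\sigma_iz_i$, $I\in\mathcal J$. It depends only on the $\mathcal J$-subcube containing $\sigma$, and all vectors of this subcube lie in $V=V'+\C z_0$. We say that $(\sigma,\mathcal J)$ is {\it bad} if $\|p_{V'}u_\sigma\|^2<2/5$.

Fix a $\mathcal J$-subcube and consider the vectors
$$b_\sigma=(1-p_{V'})u_\sigma=(1-p_V)u_\sigma+p_{\C z_0}u_\sigma .$$
By \eqref{eq-small} and Sudakov's inequality, they are covered by $e^{o(n)}$ sets of diameter at most $1/10$, uniformly over all cubes and subcubes. If two bad indices $\sigma,\sigma'$ correspond to the same set, then ${\rm Re}\langle b_\sigma,b_{\sigma'}\rangle>\frac35-\frac1{200}$, and so
$$|\langle u_\sigma,u_{\sigma'}\rangle|>\tfrac35-\tfrac1{200}-\tfrac25>\eps .$$
Thus $x_\sigma$ and $x_{\sigma'}$ are not orthogonal. By (*), the bad indices have density at most $e^{o(n)-c_0k}\le e^{-c_0k/2}$ in the subcube.

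By Markov's inequality, all indices $\sigma$ outside a set of density $4e^{-c_0k/2}$ are bad for at most a quarter of the partitions. Take such a $\sigma$ and put $\alpha_i=\langle u_\sigma,\sigma_iz_i\rangle/\|z_i\|$ for $1\le i\le N$. Then $\sum|\alpha_i|^2\le1$. Two given indices are in the same block of a random partition with probability $19/(N-1)$. Therefore
$$\frac3{10}\le\E_{\mathcal J}\|p_{V'}u_\sigma\|^2=\frac1{20}\,\E_{\mathcal J}\sum_{I\in\mathcal J}\Big|\sum_{i\in I}\alpha_i\Big|^2\le\frac1{20}+\frac1N\Big|\sum_{i=1}^N\alpha_i\Big|^2 .$$
It follows that
$$|\langle u_\sigma,x_\sigma\rangle|\ge\frac{\sqrt N}2\|z_1\|-\|z_0\|=\frac3{2\sqrt{26}}>\frac14 .\qedhere$$
\end{proof}

The set of good vectors need not be measurable, so we cannot integrate over it with respect to Haar measure. Instead, we use the group $\mathbb T$ of diagonal unitaries. Being abelian, it has an invariant finitely additive probability measure $\mu$ defined on all subsets. A unit vector $y\in\C^n$ is {\it spread} if its coordinates with $|y_l|^2>2\cdot10^4/n$ contribute at most $1/100$ to $\|y\|^2$.

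\begin{lemma}\label{lemma-spread}
The following assertions hold:
\begin{enumerate}
\item[(1)] a uniformly distributed unit vector is spread with probability at least $1-e^{-c_1n}$, where $c_1>0$ is absolute;
\item[(2)] if $y$ is spread, then $\mu\{t\in{\mathbb T}:ty\mbox{ is not good}\}\le4e^{-c_0k/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Put $r^2=5000/n$. Let $\psi(y)$ be the distance from $y$ to the polydisc $\{v:|v_l|\le r\}$. The coordinates with $|y_l|>2r$ contribute at most $4\psi(y)^2$, so $y$ is spread if $\psi(y)\le1/20$. On the other hand,
$$\E\psi^2\le r^{-2}\sum_l\E|y_l|^4\le\frac2{nr^2}=\frac1{50^2}.$$
The function $\psi$ is $1$-Lipschitz, and the claim follows from the concentration of measure on the sphere \cite{Vershynin}.

(2). Put $a=1/(1040k)$. Call $|y_l|^2$ the weight of the coordinate $l$. The coordinates of weight at most $a/100$ have total weight at least $0.99$, and $1.01Na<0.99$. So, we can form from them $N$ disjoint sets $I_1,\dots,I_N$, each of weight between $a$ and $1.01a$. Let $y^i$ be the restriction of $y$ to $I_i$.

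The set of numbers $\langle ty^i,y^i\rangle$, $t\in\mathbb T$, is connected and rotation invariant. It contains $\|y^i\|^2$. By a greedy choice of signs, it also contains a number of modulus at most $a/100$. Hence there is $t_i\in\mathbb T$, trivial outside $I_i$, with
$$\langle t_iy^i,y^i\rangle=\|y^i\|^2-2a .$$
Put $z_i=(y^i-t_iy^i)/2$ and $z_0=y-\sum_{i\ge1}z_i$. These vectors are orthogonal, $\|z_i\|^2=a$ for $i\ge1$, and $\|z_0\|^2=1-Na=1/26$. They define a $k$-cube with $x_\sigma=t_\sigma y$, where $t_\sigma$ is the product of the $t_i$ with $\sigma_i=-1$.

For every $t\in\mathbb T$ the vectors $tt_\sigma y$ also form a $k$-cube. Apply Lemma \ref{lemma-cube} to it, integrate over $t$, and use the invariance of $\mu$.
\end{proof}

We can now finish the proof of Theorem \ref{theorem-dim}. The first step is a random decomposition in the spirit of Kashin \cite{Kashin}. Fix an integer $J$, independent of $n$, such that for all large $n$
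$$J\cdot17^{2\lceil n/J\rceil}\big(e^{-c_1n}+4e^{-c_0k/2}\big)<1 .$$
Take an orthogonal decomposition $\C^n=H_1\oplus\dots\oplus H_J$ with $\dim H_l\le\lceil n/J\rceil$. In the unit sphere of each $H_l$ choose a $\frac18$-net of at most $17^{2\lceil n/J\rceil}$ points. By Lemma \ref{lemma-spread}(1), some unitary makes all points of these nets spread. By Lemma \ref{lemma-spread}(2), a further diagonal unitary makes all of them good. So, we may assume that they are good from the outset.

For each point $y'$ of the net in $H_l$ choose a unit vector in $f(\C y')$, and let ${\mathcal U}_l$ be the set of these vectors. For every unit $y\in H_l$ there is $u\in{\mathcal U}_l$ with $|\langle y,u\rangle|\ge1/8$. Let $\lambda_u(y)$, $u\in{\mathcal U}_l$, be the weights with sum $1$ which are proportional to $\max\{|\langle y,u\rangle|-\frac1{10},0\}$. Put
$$G_l(y)=\sum_{u\in{\mathcal U}_l}\lambda_u(y)\langle y,u\rangle u .$$
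This map is continuous and odd, and $\langle G_l(y),y\rangle\ge1/100$. Extend it to $H_l$ by positive homogeneity. Since the subspaces $H_l$ are orthogonal,
$$|\langle G_l(y),G_{l'}(y')\rangle|\le\eps\|y\|\|y'\|\quad\mbox{for }l\ne l'.$$
Thus, for every unit vector $y=y_1+\dots+y_J$ with $y_l\in H_l$,
$$\Big\|\sum_lG_l(y_l)\Big\|^2\ge10^{-4}-J\eps .$$
The right side is positive for large $n$, because $J$ is fixed and $\eps\to0$. We have obtained a continuous odd map without zeros from the unit sphere of $\C^n$ to a hyperplane. This contradicts the Borsuk--Ulam theorem, and Theorem \ref{theorem-dim} is proved.

\section{Proof of Theorem \ref{theorem-main}}
In dimension three we use a quantitative form of Gleason's theorem. The idea of applying Gleason's theorem to the entries of the map comes from \cite{Semrl}.

\begin{lemma}\label{lemma-gleason}
Let $h$ be a bounded complex function on the rank-one projections of $\C^3$. Suppose that $|h(p_1)+h(p_2)+h(p_3)|\le\eta$ for every orthogonal triple. Then there is a linear functional $\ell$ on $M_3(\C)$ with $\ell(1)=0$ and $\sup_p|h(p)-\ell(p)|=O(\eta)$.
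\end{lemma}

\begin{proof}
Suppose the contrary. Subtracting nearest functionals and rescaling, we get functions $h_j$ with $\eta_j\to0$ such that both $\sup|h_j|$ and the distance from $h_j$ to the space of these functionals are equal to $1$. Put $h_j(0)=h_j(1)=0$ and $h_j(1-p)=-h_j(p)$ for $p$ of rank one.

For a free ultrafilter $\omega$, the function $(p_j)\mapsto\lim_\omega h_j(p_j)$ is orthogonally additive on the projections of $\ell_\infty(M_3(\C))$. By (BW), it extends to a bounded linear functional. This functional annihilates the sequences vanishing on a set from $\omega$, and so all sequences tending to $0$ along $\omega$. Its restriction $\ell$ to constant sequences therefore satisfies $\ell(1)=0$ and $\lim_\omega(h_j(p_j)-\ell(p_j))=0$ for every $(p_j)$. Hence $\lim_\omega\sup|h_j-\ell|=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-three}
Every $\eta$-orthogonality preserving transformation $f$ of $\PP(\C^3)$ is uniformly within the angle $O(\eta)$ of a Wigner symmetry.
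\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Identify rays with rank-one projections. The image of an orthogonal triple is within $O(\eta)$ of an orthogonal triple. Apply Lemma \ref{lemma-gleason} to the entries of $f(p)-\frac13\cdot1$. We get a real-linear transformation $\Psi$ of the space of Hermitian matrices with $\Psi(p)=f(p)+O(\eta)$. The spectral theorem gives
$$\|\Psi(a)\|=\|a\|+O(\eta),\qquad\Psi(a^2)=\Psi(a)^2+O(\eta)\qquad\mbox{for }\|a\|\le1 .$$

The general linear group of this real vector space acts on the bilinear products on it. The above estimates show that $\Psi$ lies in a fixed compact subset of this group and moves the Jordan product by $O(\eta)$. The stabilizer $\Gamma$ of the Jordan product is the compact group of maps $a\mapsto UaU^{-1}$ with $U$ unitary or anti-unitary. By compactness, $\Psi$ is close to $\Gamma$ if $\eta$ is small. The orbit map is an immersion of the quotient by $\Gamma$, so it is bi-Lipschitz near the base point. Hence the distance from $\Psi$ to $\Gamma$ is $O(\eta)$.
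\end{proof}

Let $f$ be as in Theorem \ref{theorem-main}. We may assume that $\eps$ is smaller than a suitable absolute constant, since otherwise the statement is trivial. Let $W\subset H$ be $3$-dimensional, and take $T$ from Lemma \ref{lemma-red}. The map $P\mapsto p_Tf(P)$ from $\PP(W)$ to $\PP(T)$ is $O(\eps)$-close to $f$ and $O(\eps)$-orthogonality preserving. By Lemma \ref{lemma-three}, there is a linear or conjugate-linear isometry $U_W:W\to H$ such that
\begin{equation}\label{eq-local}
\angle(f(P),U_WP)=O(\eps)\quad\mbox{for all }P\subset W .
\end{equation}
Any two rays lie in such a subspace $W$, and part (1) follows.

For part (2) we glue these isometries. Fix a unit vector $e\in H$. Let $\mathcal W$ be the set of $3$-dimensional subspaces containing $e$.

\begin{lemma}\label{lemma-lift}
Let $\eps>0$. After composing $f$ with an anti-unitary operator if necessary, we can choose all $U_W$, $W\in\mathcal W$, linear and find a continuous map $G:H\to H$ such that $G(tx)=tG(x)$ for real $t$ and
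$$\|G(x)-U_Wx\|=O(\eps)\|x\|\quad\mbox{whenever }x\in W\in{\mathcal W}.$$
\end{lemma}

\begin{proof}
Suppose that $W,W'\in\mathcal W$ contain a unit vector $e'\perp e$. By \eqref{eq-local},
$$U_{W'}e=\lambda U_We+O(\eps),\qquad U_{W'}e'=\lambda'U_We'+O(\eps)$$
with unimodular $\lambda,\lambda'$. Applying \eqref{eq-local} to $e+e'$, we get $\lambda'=\lambda+O(\eps)$. Applying it to $e+ie'$, we see that the two isometries are both linear or both conjugate-linear. Any two members of $\mathcal W$ meet some third member in dimension at least two. So, all $U_W$ have the same type, and we may assume that they are linear.

Multiply them by unimodular scalars so that all $U_We$ are within $O(\eps)$ of one unit vector of $f(\C e)$. Then $\lambda=1+O(\eps)$ above, and
$$\|U_Wx-U_{W'}x\|=O(\eps)\|x\|\quad\mbox{for }x\in W\cap W'.$$
For each ray choose $W\in\mathcal W$ containing it, and put $F(x)=U_Wx$ on this ray. The map $F$ is odd and satisfies the estimate required for $G$. Any two vectors lie in a member of $\mathcal W$. Hence $\|F(x)-F(y)\|\le\|x-y\|+O(\eps)$ for unit $x,y$.

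Take a finite symmetric $\eps$-net in the unit sphere. For unit $x$, let $G(x)$ be the convex combination of the values $F(y)$ on this net with weights proportional to $\max\{2\eps-\|x-y\|,0\}$. Then $G$ is continuous and odd, and $G(x)=F(x)+O(\eps)$. Extend it by positive homogeneity.
\end{proof}

The map $G/\|G\|$ is a continuous odd transformation of the unit sphere, so it is onto by the Borsuk--Ulam theorem. Together with \eqref{eq-local}, this proves part (2) for $\eps>0$. If $\eps=0$, then the image of $f$ is dense by the previous case and compact by part (1). Theorem \ref{theorem-main} is proved.

\section{Application of Theorem \ref{theorem-main}}
We now ask for a single Wigner symmetry close to $f$ on the whole space. Here a logarithm appears, as it does for approximate isometries of Euclidean balls \cite{Kalton,Vestfrid}. The upper bound follows the type $2$ approach to twisted sums \cite{ELP,KP}; compare \cite{Cuesta}. The lower bound uses the logarithmic spiral of \cite{Kalton,Mat}, which was applied to Wigner's theorem in \cite{CW}.

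\begin{theorem}\label{theorem-log}
Let $3\le n=\dim H<\infty$ and $\eps\ge0$. For every $\eps$-orthogonality preserving transformation $f$ of $\PP(H)$ there is a unitary or anti-unitary operator $U$ such that
$$\sup_P\angle(f(P),UP)\le C\min\{1,\eps\log n\}.$$
For some such $f$, the left side is at least $c\min\{1,\eps\log n\}$ for every $U$.
\end{theorem}

\begin{proof}
We may assume that $\eps$ is small and positive; the case $\eps=0$ follows by compactness. Take $G$ from Lemma \ref{lemma-lift}. For all $x,y\in H$ and $\gamma\in\C$ we have
$$\|G(x+y)-G(x)-G(y)\|=O(\eps)(\|x\|+\|y\|),\quad\|G(\gamma x)-\gamma G(x)\|=O(\eps)\|\gamma x\| .$$
Let $N$ be a power of two and let $\gamma_1,\dots,\gamma_N$ be independent standard complex Gaussian variables. For $x_1,\dots,x_N\in H$ put $X=\sum\gamma_ix_i$ and $Y=\sum\gamma_iG(x_i)$. Then
\begin{equation}\label{eq-type}
\big(\E\|G(X)-Y\|^2\big)^{1/2}\le C\eps(1+\log_2N)\Big(\sum\|x_i\|^2\Big)^{1/2}.
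\end{equation}
This follows by induction on splitting the sum into two halves. The errors for the halves are independent and have mean zero, since $G$ is odd, so their mean squares add. Joining the halves costs $O(\eps)(\sum\|x_i\|^2)^{1/2}$ in the $L^2$-norm.

The conditional expectation of $Y$ given $X$ is $LX$ for some complex-linear operator $L$. Therefore
$$\sum\|G(x_i)-Lx_i\|^2=\E\|Y-LX\|^2\le\E\|Y-G(X)\|^2 .$$
Choose $N$ with $2n^2<N\le4n^2$. Put $x_i=\sqrt{\mu_i}\,y_i$, where $y_i$ are unit vectors and $(\mu_i)$ is an arbitrary probability vector. By \eqref{eq-type} and the minimax theorem, for any $N$ unit vectors $y_i$ there is $L$ with
$$\max_i\|G(y_i)-Ly_i\|\le C\eps\log n .$$
For each unit vector, this condition defines a closed convex set of operators in a real space of dimension $2n^2$. The sets corresponding to a basis have a compact intersection. By Helly's theorem, one $L$ serves all unit vectors. Its singular values are $1+O(\eps\log n)$, so it is within $O(\eps\log n)$ of a unitary operator. The upper bound follows from \eqref{eq-local} and Lemma \ref{lemma-lift}.

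For the lower bound we may assume that $\eps\le1/\log n$. For a unit vector $x\in\C^n$ let $S(x)$ have the coordinates $x_l|x_l|^{i\eps}$, where zero coordinates remain zero. This defines a transformation $f$ of $\PP(\C^n)$. Since $ab|\log(a/b)|\le|a^2-b^2|/2$ for $a,b>0$,
$$|\langle S(x),S(y)\rangle-\langle x,y\rangle|\le\frac\eps2\sum_l\big||x_l|^2-|y_l|^2\big|\le\eps .$$
So, $f$ is $\eps$-orthogonality preserving.

Suppose that a Wigner symmetry is uniformly within the angle $\delta$ of $f$. Let $\Psi$ be its complex-linear extension from rank-one projections to all matrices. Let $v\perp e_1$ be a unit vector with $r$ non-zero coordinates of equal modulus. For $|\lambda|=1$, the map $f$ sends the ray of $e_1+\lambda v$ to the ray of $e_1+\lambda r^{-i\eps/2}v$. Multiply the corresponding projections by $2\bar\lambda$ and average over $\lambda$. This gives
$$\|\Psi(ve_1^*)-r^{-i\eps/2}ve_1^*\|\le2\delta .$$
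Hence $q(v)=\langle\Psi(ve_1^*)e_1,v\rangle$ satisfies $|q(v)-r^{-i\eps/2}|\le2\delta$. Since $q$ comes from a sesquilinear form, its mean over $e_2,\dots,e_n$ equals its mean over the vectors $(\pm e_2\pm\dots\pm e_n)/\sqrt{n-1}$. Consequently,
$$4\delta\ge|1-(n-1)^{-i\eps/2}|\ge c\,\eps\log n .\qedhere$$
\end{proof}

\end{document}
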